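\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Vertex operators and the general $\tau$ function\\ of the ultradiscrete KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all solutions of the ultradiscrete KP hierarchy that are continuous in the times: up to linear terms, they correspond to the points of an infinite positive tropical Grassmannian. We find exactly when the ultradiscrete vertex operator maps such a solution to another one, and show that every such solution is, up to affine terms, a limit of solitons created from the vacuum by commuting vertex operators.
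\end{abstract}

\section{Introduction}

Two results organize the solutions of the KP hierarchy. By Sato's theorem, its $\tau$ functions correspond to the points of an infinite Grassmannian \cite{Sato}. Vertex operators transform one $\tau$ function into another and create the solitons from the vacuum \cite{DKJM}. Miwa's change of variables turns the hierarchy into a family of discrete KP equations, one for each choice of lattice parameters \cite{Miwa}.

Ultradiscretization \cite{TTMS} replaces these equations by piecewise linear ones, whose reductions include the Box and Ball System \cite{TS}. Subtraction is lost in this limit, and with it the linear algebra on which Sato's theorem rests.

Tokihiro, Takahashi and Matsukidaira obtained solitons of the non-autonomous ultradiscrete KP equation in \cite{TTM}. Nakata introduced a vertex operator for this equation in \cite{N10} and proved that it produces $N$-soliton solutions when the amplitudes satisfy $(P_i-P_j)(Q_i-Q_j)\ge0$. In \cite{N13} he extended the construction to a hierarchy and to certain backgrounds. Takahashi, Hirota and Nagai developed solutions of permanent type \cite{TH,NT,Nagai}. Inoue, Takenawa and Iwao \cite{IT,II}, and recently George \cite{George}, proved Fay identities for tropical theta functions. These works construct solutions. The description of all solutions was posed as a problem at the end of \cite{N10}.

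Total positivity suggests what the answer should be. Kodama and Williams showed that the regular KP solitons are those coming from the nonnegative Grassmannian \cite{KW}, whose tropicalization was described by Speyer and Williams \cite{SW} and by Arkani-Hamed, Lam and Spradlin \cite{ALS}. An arbitrary ultradiscrete solution, however, comes with no expansion in plane waves to which these results could be applied.

Here we solve the problem for the full hierarchy, assuming only continuity in the times. Section 2 shows that the equations force every solution to be convex and its gradients to differ by integer divisors, and deduces an ultradiscrete form of Sato's correspondence (Theorem \ref{main}). In section 3 the vertex operator acts on an arbitrary solution. We give a necessary and sufficient condition for the result to be a solution (Theorem \ref{vertex}), which contains the main theorem of \cite{N10}, and we prove that vertex operators generate all solutions (Theorem \ref{generate}). Section 4 treats reductions, and section 5 discusses the scope of the results.

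\section{General solution of the ultradiscrete KP hierarchy}

The equation studied in \cite{N10} is
\begin{multline}\label{ukp}
T_{l,m+1,n}+T_{l+1,m,n+1}\\
=\max\big(T_{l+1,m,n}+T_{l,m+1,n+1}-2R_n,\ T_{l,m,n+1}+T_{l+1,m+1,n}\big),
\end{multline}
with $R_n\ge0$. To treat all lattice parameters at once, fix an interval $K=[\alpha,\beta]$. The times are collected in a function $\theta\in C(K)$, where $\theta(t)$ is the phase of the plane wave with spectral parameter $t$. We give $C(K)$ the uniform norm. For a bounded measurable function $u$ on $K$ put
\[
[u](t)=\int_\alpha^t u .
\]
Subsets of $K$ are identified with their indicator functions, and relations between measurable functions are understood almost everywhere. For $p\le q$, let $I_{pq}$ be the interval from $p$ to $q$, and let $I_{qp}=-I_{pq}$. An ultradiscrete Miwa shift with parameter $p$ adds $\max(t,p)$ to $\theta(t)$, so the difference of two such shifts is $[I_{pq}]$ up to a constant.

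A \emph{$\tau$ function} is a continuous function $T:C(K)\to\R$, unchanged when a constant is added to $\theta$, which satisfies the \emph{ultradiscrete KP hierarchy}
\begin{multline}\label{hier}
T(\theta)+T(\theta+[J_1+J_3])\\
=\max\big(T(\theta+[J])+T(\theta-[J_2])-|J_2|,\ T(\theta+[J_1])+T(\theta+[J_3])\big)
\end{multline}
for all $\theta$ and all $a\le b\le c\le d$ in $K$. Here $J_1=I_{ab}$, $J_2=I_{bc}$, $J_3=I_{cd}$ and $J=I_{ad}$. The three-term equations of \cite{N13} are of this form with $b=0$ or $c=0$.

If $0\in K$, every $\tau$ function gives solutions of (\ref{ukp}) for every sequence $R_n$:
\begin{equation}\label{restrict}
T_{l,m,n}=2T\Big(\theta+l[I_{\alpha0}]-m[I_{0\beta}]-\sum_{j=0}^{n-1}[I_{0,\min(R_j,\beta)}]\Big),
\end{equation}
where the sum means $-\sum_{j=n}^{-1}$ for $n<0$. To see this, take $(a,b,c,d)=(\alpha,0,\min(R_n,\beta),\beta)$. When $R_n>\beta$ the second argument of the maximum already equals the left hand side, so lowering the first has no effect.

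Let $V$ be the space of functions of bounded variation on $K$, modulo null sets and extended by zero outside $K$. To $h\in V$ we associate the measure $D_h=-dh$ of total mass zero, and we put
\[
\ip{h}{\theta}=\int\theta\,dD_h,\qquad E(h)=\frac12\int h^2 .
\]
Then $\ip{h}{[u]}=\int hu$ and $\ip{I_{pq}}{\theta}=\theta(q)-\theta(p)$. With the total variation $\|D_h\|\ge\|h\|_\infty$ as norm, $V$ is the dual of $C(K)$ modulo constants. We write $h_n\to h$ if the $h_n$ are bounded in $V$ and converge to $h$ in $L^1$. Both $E$ and $\ip{\cdot}{\theta}$ are continuous for this convergence, and by Helly's theorem every bounded sequence has a convergent subsequence.

The integer-valued elements of $V$ form a closed subgroup $\Lambda$. They are step functions, and $D_h(p)=h(p-)-h(p+)$ identifies $\Lambda$ with the divisors of degree zero on $K$. For $\xi:\Lambda\to\R\cup\{-\infty\}$ put $\dom\xi=\{\xi>-\infty\}$ and
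\begin{equation}\label{Txi}
T_\xi(\theta)=\sup_{h\in\Lambda}\big(\xi(h)-E(h)+\ip{h}{\theta}\big).
\end{equation}
Let $\Gr$ be the set of those $\xi$ which satisfy the following conditions.
\begin{itemize}
\item[(G1)] If $h,h'\in\dom\xi$ and $D_h(p)>D_{h'}(p)$, then there is a $q$ with $D_h(q)<D_{h'}(q)$ and
$\xi(h)+\xi(h')\le\xi(h+I_{pq})+\xi(h'-I_{pq})$.
\item[(G2)] $\xi(h)+\xi(h')\le\xi(h\vee h')+\xi(h\wedge h')$, where $\vee$ and $\wedge$ are the pointwise maximum and minimum.
\item[(G3)] $T_\xi$ is finite everywhere, and $\limsup\xi(h_n)\le\xi(h)$ whenever $h_n\to h$.
\end{itemize}
Condition (G1) is the exchange axiom for valuated matroids and M-concave functions \cite{DW,Murota}, that is, the tropical Pl\"ucker relation. Condition (G2) expresses positivity, much as for the polypositroids of Lam and Postnikov \cite{LP}.

\begin{Thm}\label{main}
A function $T$ on $C(K)$ is a $\tau$ function if and only if
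\[
T(\theta)=\ip{g}{\theta}+T_\xi(\theta)
\]
for some $g\in V$ and $\xi\in\Gr$. In that case the supremum in (\ref{Txi}) is attained, $g$ is unique modulo $\Lambda$, and $\xi$ is determined by $T$ and $g$ through
\begin{equation}\label{inverse}
\xi(h)=E(h)+\inf_\theta\big(T(\theta)-\ip{g+h}{\theta}\big).
\end{equation}
\end{Thm}

The first four lemmas establish integrality and convexity for an arbitrary $\tau$ function $T$. With $\Delta_uT(\theta)=T(\theta+[u])-T(\theta)$, equation (\ref{hier}) reads
\begin{equation}\label{compl}
\min\big(\Delta_{J_1}\Delta_{J_3}T(\theta),\ |J_2|-\Delta_J\Delta_{J_2}T(\theta-[J_2])\big)=0 .
\end{equation}
We shall often use the identity
\begin{equation}\label{split}
\Delta_{u+u'}\Delta_vT(\theta)=\Delta_{u'}\Delta_vT(\theta)+\Delta_u\Delta_vT(\theta+[u']).
\end{equation}

\begin{Lem}\label{mono}
Let $u,v\ge0$. Then $\Delta_u\Delta_vT\ge0$. If $u\le1$, then also $\Delta_u\Delta_vT\le\int v$.
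\end{Lem}

\begin{proof}
By (\ref{compl}) and (\ref{split}), the first inequality holds when $u$ and $v$ are non-overlapping finite unions of intervals. In general, (\ref{split}) reduces us to $u,v\le1/2$. Divide $K$ into $n$ equal cells, and choose in each cell two non-overlapping intervals whose lengths are the integrals of $u$ and $v$ over that cell. Their unions $u_n,v_n$ satisfy $[u_n]\to[u]$ and $[v_n]\to[v]$ uniformly, so the inequality follows by continuity.

Taking $J=K$ in (\ref{compl}) gives $\Delta_K\Delta_vT\le\int v$ for intervals $v$, and the same approximation extends this to all $v\ge0$. Finally, $\Delta_u\Delta_vT\le\Delta_K\Delta_vT$ by (\ref{split}) and the first inequality.
\end{proof}

In particular, $s\mapsto T(\theta+s[v])$ is convex for $v\ge0$. Moreover, for nonnegative $u,u',v,v'$ with $u+u'\le U$ and $v+v'\le W$,
\begin{equation}\label{domin}
0\le\Delta_u\Delta_vT(\theta+[u'+v'])\le\Delta_U\Delta_WT(\theta).
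\end{equation}
Call $\theta$ \emph{regular} if $s\mapsto T(\theta+s[K])$ is differentiable at $0$. If $\inf u>0$, then (\ref{domin}) shows that differentiability in the direction $[u]$ implies regularity. On every line with such a direction, all but countably many points are therefore regular.

\begin{Lem}\label{grad}
For regular $\theta$ there is an $h_\theta\in L^\infty(K)$ such that $\Delta_{\varepsilon u}T(\theta)=\varepsilon\int h_\theta u+o(\varepsilon)$ for every bounded $u$. For $v\ge0$,
\begin{equation}\label{bounds}
\Delta_vT(\theta+[z])\
\begin{cases}
\ge\int h_\theta v&\text{if } z\ge0,\\
\le\int h_\theta v&\text{if } z+v\le0,\\
\le\int(h_\theta+1)v&\text{if } z+v\le1 .
\end{cases}
\end{equation}
The map $\theta\mapsto h_\theta$ is continuous from the set of regular points to $L^1(K)$.
\end{Lem}

\begin{proof}
Put $\delta(\varepsilon)=T(\theta+4\varepsilon[K])-2T(\theta)+T(\theta-4\varepsilon[K])$, which is $o(\varepsilon)$. For $0\le u,v\le\varepsilon$ and $|z|\le2\varepsilon$, inequality (\ref{domin}) at the point $\theta-4\varepsilon[K]$, with $u'=v'=2\varepsilon+z/2$, gives
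\[
0\le\Delta_u\Delta_vT(\theta+[z])\le\delta(\varepsilon).
\]
Splitting into positive and negative parts, we get $|\Delta_u\Delta_vT(\theta)|\le4\delta(\varepsilon)$ whenever $|u|,|v|\le\varepsilon$.

The limit $\ell(u)=\lim_{\varepsilon\downarrow0}\Delta_{\varepsilon u}T(\theta)/\varepsilon$ exists for $u$ of one sign, by convexity. Since $\Delta_{u+v}=\Delta_u+\Delta_v+\Delta_u\Delta_v$, it exists for all bounded $u$ and is linear. For $v\ge0$ we have
\[
-\Delta_{-v}T(\theta)\le\ell(v)\le\Delta_vT(\theta).
\]
Thus $\ell$ is continuous for the $L^1$ norm, and is given by some $h_\theta\in L^\infty$. These two inequalities and Lemma \ref{mono} give (\ref{bounds}).

Let regular points $\theta_n$ tend to $\theta$. For $0\le v\le1$,
\[
\varepsilon\int(h_{\theta_n}-h_\theta)v\le\Delta_{\varepsilon v}T(\theta_n)+\Delta_{-\varepsilon v}T(\theta)
\le\Delta_{\varepsilon v}T(\theta_n)-\Delta_{\varepsilon v}T(\theta)+\delta(\varepsilon).
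\]
The functions $[v]$ lie in a compact subset of $C(K)$, so the difference on the right tends to $0$ uniformly in $v$. Hence $\limsup\int(h_{\theta_n}-h_\theta)^+\le\delta(\varepsilon)/\varepsilon$, which is arbitrarily small. Replacing $v$ by $-v$ treats the negative part.
\end{proof}

It follows from (\ref{bounds}) that $h_\theta\le h_{\theta+[z]}\le h_\theta+1$ if $0\le z\le1$ and both points are regular.

\begin{Lem}\label{integer}
For any two regular points $\theta$ and $\theta'$, the function $h_{\theta'}-h_\theta$ is integer-valued.
\end{Lem}

\begin{proof}
First let $\theta'=\theta+[J]$ with $J=I_{ad}$, $a\le d$, and put $\chi=h_{\theta'}-h_\theta\ge0$. Consider the closed set
\[
Z=\{t\in J:\ \Delta_{I_{at}}\Delta_{I_{td}}T(\theta)=0\},
\]
which contains $a$ and $d$. We claim that $\chi=1$ on $J\setminus Z$ and $\chi=0$ on $Z$.

Let $t\in J\setminus Z$. For $b\le c$ close to $t$, the first entry of (\ref{compl}) is positive, so the second vanishes. For $0<\varepsilon<1$ this gives
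\[
|J_2|=\Delta_J\Delta_{(1-\varepsilon)J_2}T(\theta-[J_2])+\Delta_J\Delta_{\varepsilon J_2}T(\theta-\varepsilon[J_2]).
\]
By Lemma \ref{mono} the two terms are at most $(1-\varepsilon)|J_2|$ and $\varepsilon|J_2|$, so the second equals $\varepsilon|J_2|$. Letting $\varepsilon\to0$ gives $\int_{J_2}\chi=|J_2|$. Hence $\chi=1$ near $t$.

Next, if $t\in Z$, $B\subset I_{at}$ and $B'\subset I_{td}$, then $\Delta_B\Delta_{B'}T(\theta)=0$ by (\ref{domin}). Thus $B\mapsto\Delta_BT(\theta)$ is additive on finite unions of intervals with endpoints in $Z$, and every such union satisfies
\begin{equation}\label{decouple}
\Delta_B\Delta_{J-B}T(\theta)=0 .
\end{equation}
Divide $J$ into $n$ equal closed cells. In each cell that meets $Z$, take the shortest interval that starts at the first point of $Z$ in the cell and contains the fraction $\varepsilon$ of the measure of $Z$ in the cell. Its endpoints lie in $Z$. Let $B_n$ be the union of these intervals. Since $Z$ is closed, $|B_n\setminus Z|\to0$, and so $[B_n]\to\varepsilon[Z]$ uniformly. In the limit, (\ref{decouple}) becomes
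\[
T(\theta')-T(\theta'-\varepsilon[Z])=T(\theta+\varepsilon[Z])-T(\theta).
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we get $\int_Z\chi=0$. This proves the claim.

Now suppose that $\theta$, $\theta+[I_{\alpha t}]$ and $\theta+[K]$ are regular. By the claim, $h_{\theta+[I_{\alpha t}]}-h_\theta$ is integer-valued on $I_{\alpha t}$. It is also integer-valued on $I_{t\beta}$, because it equals
\[
(h_{\theta+[K]}-h_\theta)-(h_{\theta+[K]}-h_{\theta+[I_{\alpha t}]}).
\]
Let $\Lambda_0$ be the group generated by the $I_{\alpha t}$, for $t$ in a countable dense set containing $\beta$. Choose $\theta_0=s[K]$ so that all the points $\theta_0+[z]$, $z\in\Lambda_0$, are regular. Their gradients differ by integer-valued functions. These points are dense modulo constants, so the continuity in Lemma \ref{grad} completes the proof.
\end{proof}

\begin{Lem}\label{convex}
Every $\tau$ function is convex.
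\end{Lem}

\begin{proof}
It suffices to show that
\begin{equation}\label{support}
\Delta_uT(\theta)\ge\int h_\theta u\qquad\text{for regular $\theta$ and }|u|\le1/3 .
\end{equation}
Indeed, $\Delta_uT+\Delta_{-u}T\ge0$ then holds at every point, by density. So $T$ is convex along all Lipschitz directions, and these are dense in $C(K)$.

Choose $s\in(1/3,2/3)$ such that $\theta-s[K]$ is regular, and let $k$ be the gradient there. By (\ref{bounds}),
\begin{equation}\label{box}
\int kv\le\Delta_vT(\theta+[z])\le\int(k+1)v\qquad(v\ge0,\ \ |z|,|z+v|\le1/3).
\end{equation}
Choose $\varepsilon\in(0,1/3)$ such that $\theta\pm\varepsilon[K]$ are regular, with gradients $h_\pm$. Then $k\le h_-\le h_\theta\le h_+\le k+1$. Put
\[
S=\{h_-=k+1\},\qquad S'=\{h_+=k\}.
\]
By Lemma \ref{integer}, the complement of $S\cup S'$ has measure $\int(h_+-h_-)$, which tends to $0$ with $\varepsilon$. By continuity we may therefore assume that $u$ vanishes outside $S\cup S'$.

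Let $v=u^+S$ and $v'=u^-S'$, and for $0\le x,y\le1$ put
\[
f(x,y)=\Delta_{xv-yv'}T(\theta)-\int h_\theta(xv-yv').
\]
This function is convex in each variable. It is nonincreasing in each variable by (\ref{box}), since $h_\theta=k+1$ on $S$ and $h_\theta=k$ on $S'$. It vanishes for $x,y\le\varepsilon$: there (\ref{bounds}) places the increments of $T$ between those given by $h_-$ and $h_+$, and $h_-=h_\theta=h_+$ on $S\cup S'$. A convex nonincreasing function that vanishes on $[0,\varepsilon]$ vanishes on $[0,1]$. Applying this in $x$ and then in $y$, we get $f(1,1)=0$.

Finally, $u=(v-v')-u^-S+u^+S'$. By (\ref{box}), subtracting $u^-S$ lowers $T$ by at most $\int_Sh_\theta u^-$, and adding $u^+S'$ raises it by at least $\int_{S'}h_\theta u^+$. This proves (\ref{support}).
\end{proof}

We can now use the theory of continuous convex functions on a Banach space \cite{Phelps}. The sets of subgradients $\partial T(\theta)\subset V$ are nonempty and locally bounded, and their support functions are the directional derivatives of $T$. At a regular point, $\partial T(\theta)=\{h_\theta\}$, so $h_\theta\in V$.

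Linear terms do not affect (\ref{hier}). After subtracting $\ip{g}{\cdot}$, where $g$ is the gradient at one regular point, all the $h_\theta$ lie in $\Lambda$. We then call $T$ \emph{normalized}, and put $\A(\theta)=\Lambda\cap\partial T(\theta)$.

\begin{Lem}\label{lattice}
Let $T$ be normalized. For every $\theta$ there is a $k\in\A(\theta)$ such that $k\le y\le k+1$ for all $y\in\partial T(\theta)$, and
\begin{equation}\label{upper}
\Delta_vT(\theta)\le\int(k+1)v\qquad(0\le v\le1).
\end{equation}
Moreover, $\A(\theta)$ is closed under $\vee$ and $\wedge$.
\end{Lem}

\begin{proof}
Let $k$ be the limit of $h_{\theta-s[K]}$ as $s\downarrow0$ through regular points. It lies in $\A(\theta)$, and (\ref{upper}) follows from (\ref{bounds}) in the limit. Let $y\in\partial T(\theta)$. Then (\ref{upper}) gives $y\le k+1$. For $0\le v\le s$ we have $\int yv\ge\Delta_vT(\theta-[v])\ge\int h_{\theta-s[K]}v$, so $y\ge k$.

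Put $\rho(u)=\max_{y\in\partial T(\theta)}\int(y-k)u$. By these bounds and Lemma \ref{mono}, for $v,v'\ge0$,
\begin{gather*}
0\le\rho(u+v)-\rho(u)\le\int v,\\
\rho(u+v+v')+\rho(u)\ge\rho(u+v)+\rho(u+v').
\end{gather*}
For a set $S$, the function $k+S$ is a subgradient if and only if $\rho(u)\ge\int_Su$ for all $u$. By the first line, it is enough to check that $\rho(v-v')\ge\int v$ when $v\ge0$ is supported on $S$ and $v'\ge0$ is supported off $S$.

Suppose that $S_1$ and $S_2$ have this property. For $S=S_1\cup S_2$, write $v=v_1+v_2$ with $v_i\ge0$ supported on $S_i$. Then
\[
\rho(v-v')\ge\rho(v_1-v')+\rho(v_2-v')-\rho(-v')\ge\int v .
\]
For $S=S_1\cap S_2$, write $v'=v_1'+v_2'$ with $v_i'\ge0$ supported off $S_i$. Then
\[
\rho(v-v')\ge\rho(v-v_1')+\rho(v-v_2')-\rho(v)\ge\int v .\qedhere
\]
\end{proof}

\begin{Lem}\label{round}
Let $T=T_\zeta$ be a $\tau$ function, where $\zeta$ satisfies \textup{(G3)}. Then the set $\A_\zeta(\theta)$ of those $h$ which attain the supremum defining $T_\zeta(\theta)$ is nonempty, and $T$ is normalized. If $\A_\zeta(\theta)$ is closed under $\vee$ and $\wedge$, and $y\in\partial T(\theta)$, then $\lfloor y+s\rfloor\in\A_\zeta(\theta)$ for almost every $s\in(0,1)$.
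\end{Lem}

\begin{proof}
If $h$ comes within $1$ of the supremum, then $\ip{h}{\varphi}\le T(\theta+\varphi)-T(\theta)+1\le2$ for all small $\varphi$. Such $h$ are therefore bounded in $V$. By Helly's theorem and (G3), $\A_\zeta(\theta)$ is nonempty and closed in $L^1$. It is contained in $\partial T(\theta)$, so $T$ is normalized.

Given a bounded $u$, choose $h_n\in\A_\zeta(\theta+[u]/n)$. Monotonicity of subgradients gives $\int(h_n-y)u\ge0$, and a subsequence of the $h_n$ converges to an element of $\A_\zeta(\theta)$. By the Hahn--Banach theorem, $y$ is thus an $L^1$ limit of convex combinations $y_n$ of elements of $\A_\zeta(\theta)$.

By Lemma \ref{lattice} we can write $y_n=k+\sum\lambda_iS_i$ with $k+S_i\in\A_\zeta(\theta)$. For $0<s<1$, the function $\lfloor y_n+s\rfloor-k$ is the union of the sets $\bigcap_{i\in Y}S_i$ over all $Y$ with $\sum_{i\in Y}\lambda_i\ge1-s$. Hence $\lfloor y_n+s\rfloor\in\A_\zeta(\theta)$. We conclude by passing to a subsequence, since
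\[
\int_0^1\big\|\lfloor y_n+s\rfloor-\lfloor y+s\rfloor\big\|_1\,ds=\|y_n-y\|_1\to0 .\qedhere
\]
\end{proof}

It remains to obtain the Pl\"ucker relations. A \emph{grid} is a finite subset $G\subset K$ containing $\alpha$ and $\beta$. Let $\Lambda_G$ be the lattice of those $h\in\Lambda$ whose jumps lie in $G$. We say that a set satisfies (G1) if the function equal to $0$ on it and $-\infty$ elsewhere does. We use the following facts about functions $f:\Lambda_G\to\R\cup\{-\infty\}$ from Murota's book \cite{Murota}.
\begin{itemize}
\item[(M1)] A finite-valued $f$ satisfies (G1) if, for each pair with $\|D_h-D_{h'}\|=4$, the inequality in (G1) holds for some $p$ and $q$ with the stated signs (Theorem 6.4).
\item[(M2)] If $f$ and $f'$ satisfy (G1) and one of them has finite domain, then $z\mapsto\max_h(f(h)+f'(z-h))$ satisfies (G1) (Theorem 6.13).
\item[(M3)] If $\dom f$ is finite and nonempty, then $f$ satisfies (G1) if and only if the set of maximizers of $f+\ell$ does for every linear function $\ell$ (Theorem 6.30).
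\item[(M4)] Call $f$ L$^\natural$-concave if $f(z-z_0K)$ is supermodular in $(z_0,z)\in\Z\times\Lambda_G$. This is equivalent to $f(h)+f(h')\le f(\lfloor\frac{h+h'}2\rfloor)+f(\lceil\frac{h+h'}2\rceil)$ for all $h,h'$. It implies that $y\mapsto\int_0^1f(\lfloor y+s\rfloor)\,ds$ is concave on real step functions with jumps in $G$ (Theorems 7.7, 7.19 and 7.20).
\end{itemize}
For $\varphi\in C(K)$ and $z\in\Lambda$, put
\[
\Phi_\varphi(z)=T(\varphi+[z])-E(z).
\]
If $T=T_\xi$, then
\begin{equation}\label{conv}
\Phi_\varphi(z)=\sup_{h\in\Lambda}\big(\xi(h)+\ip{h}{\varphi}-E(z-h)\big).
\end{equation}

\begin{Lem}\label{criterion}
A continuous function $T$, unchanged when constants are added to $\theta$, is a $\tau$ function if and only if every $\Phi_\varphi$ satisfies \textup{(G1)} and $\Delta_{J_1}\Delta_{J_3}T\ge0$ for all disjoint intervals $J_1,J_3$. In that case $\Phi_\varphi$ is L$^\natural$-concave on every $\Lambda_G$.
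\end{Lem}

\begin{proof}
Write $\Phi=\Phi_\varphi$. At $\theta=\varphi+[z]$, equation (\ref{hier}) is equivalent to
\begin{multline}\label{oct}
\Phi(z)+\Phi(z+J_1+J_3)\\
=\max\big(\Phi(z+J)+\Phi(z-J_2),\ \Phi(z+J_1)+\Phi(z+J_3)\big).
\end{multline}
The six divisors are obtained from a common one by removing two of the points $a,b,c,d$, and the three sums correspond to the three ways of pairing these points. Every pair with $\|D_h-D_{h'}\|=4$ occurs as one of the three sums, possibly with coinciding points, and the other two are then its exchanges.

Equation (\ref{oct}) says precisely that the largest of the three sums occurs at least twice, and that the left hand side is at least the last sum. The second condition is $\Delta_{J_1}\Delta_{J_3}T\ge0$. The first implies (G1) by (M1). Conversely, (G1) implies the first condition for distinct points, and coinciding points follow by continuity.

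For L$^\natural$-concavity it suffices to check two coordinates at a time. For distinct cells $B,B'$ of $G$, Lemma \ref{mono} gives $\Delta_B\Delta_{B'}T\ge0$ and $\Delta_K\Delta_BT-|B|\le0$. These are the required inequalities.
\end{proof}

Let $T$ be normalized, and define $\xi$ by (\ref{inverse}) with $g=0$. Since $\A(\theta)$ is never empty, $T=T_\xi$ and $\A_\xi(\theta)=\A(\theta)$. As an infimum of continuous functions, $\xi$ satisfies (G3). The next lemma lets us carry (G1) back from $\Phi_\varphi$ to this $\xi$.

\begin{Lem}\label{expose}
Let $y$ be a convex combination of finitely many elements of $\dom\xi$, and put $y_s=\lfloor y+s\rfloor$ for $0\le s<1$.
\begin{itemize}
\item[(i)] There is a $\theta$ such that all the $y_s$ lie in $\A(\theta)$.
\item[(ii)] There is a $\varphi$ such that all the $y_s$ maximize $\xi+\ip{\cdot}{\varphi}$ on $\Lambda$.
\end{itemize}
\end{Lem}

\begin{proof}
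(i) The function $T-\ip{y}{\cdot}$ is continuous, convex and bounded below. By the Br{\o}ndsted--Rockafellar theorem \cite{Phelps}, it has subgradients of arbitrarily small norm. So there are $\theta$ and $y'\in\partial T(\theta)$ with $\|y'-y\|_\infty$ as small as we wish. The map $s\mapsto y_s$ is constant on each of finitely many half-open intervals which partition $[0,1)$. For $y'$ close enough to $y$, we have $\lfloor y'+s\rfloor=y_s$ on the middle third of each. Now apply Lemmas \ref{lattice} and \ref{round}.

(ii) Take $\theta$ from (i) and $k$ from Lemma \ref{lattice}. The difference $B_s=y_s-y_0$ is a set, and $y_s=k+1$ on it. By (\ref{upper}),
\[
T(\theta+[B_s])\le T(\theta)+\int_{B_s}y_s .
\]
As $y_s\in\partial T(\theta)$, equality holds, and $y_s\in\A(\theta+[B_s])$. Put $\psi=\theta-[y_0]$, so that $\theta+[B_s]=\psi+[y_s]$. Together with (\ref{conv}), this gives
\begin{equation}\label{touch}
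\Phi_\psi\ge\xi+\ip{\cdot}{\psi}\ \text{ on }\Lambda,\quad\text{with equality at every }y_s .
\end{equation}

Let $G$ be a grid containing the jumps of $y$. By Lemma \ref{criterion} and (M4), the concave extension of $\Phi_\psi|_{\Lambda_G}$ has a supergradient $\sigma_G$ at $y$, which we regard as a step function on $G$. Since $y=\int_0^1y_s\,ds$, all the $y_s$ maximize $\Phi_\psi(z)-\int\sigma_Gz$ on $\Lambda_G$. For a cell $B$, (\ref{conv}) and (\ref{touch}) give $\Phi_\psi(y_0\pm B)\ge\Phi_\psi(y_0)-|B|/2$. Hence $|\sigma_G|\le1/2$.

Let $\sigma$ be a weak$^*$ cluster point in $L^\infty$ of the net $(\sigma_G)$, with grids ordered by inclusion. Then all the $y_s$ maximize $\Phi_\psi(z)-\int\sigma z$ on $\Lambda$. By (\ref{touch}), $\varphi=\psi-[\sigma]$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Normalize $T$ and define $\xi$ as above. We must verify (G1) and (G2).

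For $h,h'\in\dom\xi$, apply Lemma \ref{expose}(i) to $y=(h+h')/2$. The function $w=\xi-E$ then satisfies
\[
w(h)+w(h')\le2T(\theta)-\ip{h+h'}{\theta}=w(\lfloor y\rfloor)+w(\lceil y\rceil).
\]
By (M4), $w$ satisfies (G2). So does $\xi$, because $E(h)+E(h')=E(h\vee h')+E(h\wedge h')$.

For a positive integer $r$, put
\[
\Lambda_{G,r}=\{h\in\Lambda_G:\ |D_h(p)|\le r\text{ for all }p\}.
\]
This finite set is closed under $\vee$, $\wedge$ and the exchanges in (G1). It contains $\lfloor y+s\rfloor$ whenever $y$ lies in its convex hull and $0\le s<1$. It suffices to prove (G1) on each $\Lambda_{G,r}$ that meets $\dom\xi$.

Let $\mathcal B$ be the set of maximizers of $\xi+\ell$ on $\Lambda_{G,r}$, where $\ell$ is linear. Let $y$ be the barycentre of $\mathcal B$, and take $\varphi$ from Lemma \ref{expose}(ii). The $y_s$ also have barycentre $y$, so the mean of $\xi$ over $\mathcal B$ is at least $\int_0^1\xi(y_s)\,ds$. It follows that every element of $\mathcal B$ maximizes $\xi+\ip{\cdot}{\varphi}$ on $\Lambda$.

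The supremum in (\ref{conv}) is attained, and $E$ vanishes only at $0$. Hence $\xi+\ip{\cdot}{\varphi}$ and $\Phi_\varphi$ have the same set of maximizers, and this set satisfies (G1) by Lemma \ref{criterion}. Given $h,h'\in\mathcal B$ and $p$ as in (G1), we thus find a $q$ such that $h+I_{pq}$ and $h'-I_{pq}$ are again maximizers of $\xi+\ip{\cdot}{\varphi}$. This pair lies in $\Lambda_{G,r}$, and it has the same sum, and the same sum of values of $\xi$, as the pair $h,h'$. It therefore lies in $\mathcal B$. By (M3), $\xi$ satisfies (G1).

\emph{Sufficiency.} Let $\xi$ satisfy (G1) and (G2), with $T_\xi$ finite. (Semicontinuity of $\xi$ is not needed here.) The function $T_\xi$ is continuous, being finite, convex and lower semicontinuous on a Banach space. It is the increasing limit of the functions obtained by restricting $\xi$ to the sets $\Lambda_{G,r}$, so we may assume that $\dom\xi$ is finite.

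Lemma \ref{criterion}, applied to the $\tau$ function $0$, shows that $-E$ satisfies (G1). By (\ref{conv}) and (M2), so does $\Phi_\varphi$. Let $h$ and $h'$ attain the supremum in (\ref{Txi}) at $\theta+[J_1]$ and $\theta+[J_3]$. Using $h\vee h'$ at $\theta+[J_1+J_3]$ and $h\wedge h'$ at $\theta$, we obtain $\Delta_{J_1}\Delta_{J_3}T_\xi(\theta)\ge0$ from (G2). By Lemma \ref{criterion}, $T_\xi$ is a $\tau$ function.

\emph{Uniqueness.} Let $T=\ip{g}{\cdot}+T_\zeta$ with $\zeta\in\Gr$. By Lemma \ref{round} the supremum is attained, and $g\equiv h_\theta$ modulo $\Lambda$ for regular $\theta$. We may assume $g=0$. The function $\xi$ in (\ref{inverse}) clearly satisfies $\zeta\le\xi$. If $h\in\dom\xi$, then $h\in\partial T(\theta)$ for some $\theta$, by Lemma \ref{expose}(i). By (G2), $\A_\zeta(\theta)$ is closed under $\vee$ and $\wedge$, so Lemma \ref{round} gives $h=\lfloor h+s\rfloor\in\A_\zeta(\theta)$. Hence $\zeta(h)=\xi(h)$.
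\end{proof}

\section{Vertex operator on arbitrary $\tau$ functions}

For an interval $I=I_{pq}$ with $p<q$, and $C\in\R$, define
\begin{equation}\label{X}
X(I,C)T(\theta)=\max\big(T(\theta),\ C+\theta(q)-\theta(p)+T(\theta-[I])\big).
\end{equation}
This definition uses only the function $T$, and no list of soliton parameters. The operators commute, because $\ip{I}{[I']}=|I\cap I'|$ is symmetric. By induction, their product on the vacuum is
\begin{equation}\label{Nsol}
X(I_N,C_N)\cdots X(I_1,C_1)\,0=\max_{S\subset\{1,\dots,N\}}\Big(\sum_{i\in S}\eta_i-\sum_{i,j\in S,\ i<j}A_{ij}\Big),
\end{equation}
where $\eta_i=C_i+\theta(q_i)-\theta(p_i)$ and $A_{ij}=|I_i\cap I_j|$.

For $(p_i,q_i)=(-P_i,Q_i)$, the substitution (\ref{restrict}) with $\theta=0$ gives
\begin{gather*}
\eta_i=C_i+lP_i-mQ_i-\sum_{j=0}^{n-1}\min(Q_i,R_j),\\
A_{ij}=\min(P_i,P_j)+\min(Q_i,Q_j).
\end{gather*}
Thus (\ref{X}) extends the operator of \cite{N10}.

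\begin{Thm}\label{vertex}
Let $T$ be a $\tau$ function and $I\subset K$ an interval. The following are equivalent.
\begin{itemize}
\item[(i)] $X(I,C)T$ is a $\tau$ function for every $C\in\R$.
\item[(ii)] Whenever $\theta$ and $\theta-[I]$ are regular, the set with indicator function $h_\theta-h_{\theta-[I]}$ either contains $I$ or is contained in $I$.
\end{itemize}
In particular, (i) holds whenever $T$ depends only on the restriction of $\theta$ to $I$.
\end{Thm}

\begin{proof}
Put $T'(\theta)=\ip{I}{\theta}+T(\theta-[I])$ and $U=\max(T,C+T')$. The function $T'$ is a $\tau$ function with gradient $h'_\theta=I+h_{\theta-[I]}$. Condition (ii) says that $h'_\theta-h_\theta$ never takes both signs.

We have
\[
U(\varphi+[z])-E(z)=\max\big(\Phi_\varphi(z),\ C+\ip{I}{\varphi}+|I|/2+\Phi_\varphi(z-I)\big).
\]
This satisfies (G1), by (M2) applied to $\Phi_\varphi$ and a function with domain $\{0,I\}$. By Lemmas \ref{mono} and \ref{criterion}, $U$ is therefore a $\tau$ function if and only if
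\begin{equation}\label{super}
\Delta_u\Delta_vU\ge0\qquad\text{for all }u,v\ge0 .
\end{equation}

Suppose that $h'_\theta-h_\theta$ takes both signs. Choose $u,v\ge0$ whose integrals against it are $1$ and $-1$, and let $C=T(\theta)-T'(\theta)$. Then $\Delta_{\varepsilon u}\Delta_{\varepsilon v}U(\theta)=-\varepsilon+o(\varepsilon)$, so (i) fails.

Conversely, assume (ii). By continuity, it suffices to prove (\ref{super}) when $\inf u$ and $\inf v$ are positive. We may also replace $U$ by $T+\lambda(H)$, where $H=C+T'-T$ and $\lambda$ is a smooth convex uniform approximation of $\max(0,\cdot)$ with $0\le\lambda'\le1$. Let $f(x,y)$ be the value of this function at $\theta+x[u]+y[v]$. On each line parallel to a coordinate axis, all but countably many points are regular for both $T$ and $T'$. At these points, writing $h$ and $h'$ for the gradients,
\[
\partial_yf=(1-\lambda'(H))f_1+\lambda'(H)f_2,\qquad f_1=\int hv,\quad f_2=\int h'v .
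\]
For fixed $y$, the functions $f_1$ and $f_2$ are nondecreasing in $x$, and $H$ is locally Lipschitz in $x$. The product rule for Stieltjes measures gives
\begin{multline*}
d(\partial_yf)=(1-\lambda'(H))\,df_1+\lambda'(H)\,df_2\\
+\lambda''(H)\Big(\int(h'-h)u\Big)\Big(\int(h'-h)v\Big)dx ,
\end{multline*}
which is nonnegative by (ii). Hence $\partial_yf(1,y)\ge\partial_yf(0,y)$ for almost every $y$. Integrating over $0\le y\le1$ proves (\ref{super}).

Finally, if $T$ depends only on $\theta|_I$, then all its gradients vanish outside $I$, and (ii) holds.
\end{proof}

Applying the last assertion successively to $I_1\subset I_2\subset\cdots\subset I_N$ gives the main theorem of \cite{N10}.

We next construct $\tau$ functions from planar graphs. Planar flows are a known source of tropical Pl\"ucker relations \cite{DKK}, and Nakata used them for the Toda molecule equation in \cite{N11}. Let $\Gamma$ be a finite directed graph drawn without crossings in the closed upper half-plane. Assume that it meets the real axis only in vertices lying in $K$, and that $\Gamma\cup K$ is connected. For an integer circulation $f$ on $\Gamma\cup K$, let $h_f\in\Lambda$ be its flow along $K$ from left to right.

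\begin{Prop}\label{planar}
For each edge $e$ of $\Gamma$, let $F_e:\Z\to\R\cup\{-\infty\}$ be concave. If
\begin{equation}\label{flow}
T_\Gamma(\theta)=\sup_f\Big(\sum_eF_e(f_e)-E(h_f)+\ip{h_f}{\theta}\Big)
\end{equation}
is finite everywhere, then it is a $\tau$ function.
\end{Prop}

\begin{proof}
We check (G1) and (G2) for $\xi(h)=\sup\{\sum_eF_e(f_e):h_f=h\}$.

Let $f,f'$ be circulations with $h_f=h$ and $h_{f'}=h'$. The flow $f-f'$ enters $\Gamma$ at $p\in K$ with strength $D_h(p)-D_{h'}(p)$. If this is positive, there is a path in $\Gamma$ from $p$ to some $q$ with $D_h(q)<D_{h'}(q)$, which traverses each of its edges in the direction in which $f-f'$ is positive. Transfer one unit along this path from $f$ to $f'$. By concavity, this does not decrease any $F_e(f_e)+F_e(f'_e)$. As there are finitely many $q$, (G1) follows.

Circulations correspond to integer heights on the faces of $\Gamma\cup K$, with height $0$ on the outer face. The flow on an edge is the difference of the two adjacent heights, so $h_f$ is the height just above $K$. A concave function of a difference is supermodular. Taking the maximum and minimum of two height functions therefore proves (G2).
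\end{proof}

Quadratic $F_e$ give tropical theta functions, for which (\ref{hier}) is a Fay identity of the kind proved in \cite{IT,II,George}. Solitons arise as follows.

Graft finitely many finite metric trees onto the upper side of $K$, obtaining a tree $\widetilde K$. For an oriented path $\gamma$ from $p$ to $q$ in $\widetilde K$, let $[\gamma](t)$ be the signed length of its overlap with the path from $\alpha$ to $t$. Formula (\ref{X}) then defines commuting operators $X(\gamma,C)$ on functions of $\theta\in C(\widetilde K)$. Their product on the vacuum is again (\ref{Nsol}), with $A_{ij}$ the signed length of the overlap of $\gamma_i$ and $\gamma_j$. We regard it as a function on $C(K)$ by extending $\theta$ as a constant over each grafted tree.

We call this function a \emph{planar $N$-soliton} if each $q_i$ can be joined to $p_i$ by an arc in the upper half-plane so that the arcs cross neither each other nor $\widetilde K$.

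\begin{Cor}\label{solitons}
Every planar $N$-soliton is a $\tau$ function. For intervals $I_1,\dots,I_N\subset K$, the function (\ref{Nsol}) is a $\tau$ function for all $C_1,\dots,C_N$ if and only if any two of the intervals are nested or have disjoint interiors.
\end{Cor}

\begin{proof}
Let $\Gamma$ consist of the grafted trees and the arcs. On a grafted edge of length $L$, take $F_e(x)=-Lx^2/2$. On the $i$th arc, directed from $q_i$ to $p_i$, take $F_e(0)=0$, $F_e(1)=C_i+|\gamma_i|/2$, and $F_e=-\infty$ otherwise. A contributing circulation is determined by the set $S$ of arcs that it uses, and it equals $\sum_{i\in S}\gamma_i$ on $\widetilde K$. Expanding the squares shows that (\ref{flow}) equals (\ref{Nsol}). This proves the first assertion, and with it the sufficiency in the second.

For necessity, let all but two of the $C_i$ tend to $-\infty$, so that $N=2$. Suppose that $|I_1\cap I_2|>0$. For $T=X(I_1,C_1)0$ and $0<\eta_1(\theta)<|I_1\cap I_2|$, we have $h_\theta-h_{\theta-[I_2]}=I_1$. By Theorem \ref{vertex}, the two intervals are nested.
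\end{proof}

For positive $P_i$ and $Q_i$, the condition $(P_i-P_j)(Q_i-Q_j)\ge0$ of \cite{N10} is thus exactly what the hierarchy requires. The grafted trees supply the solutions that this family misses.

\begin{Thm}\label{generate}
Every $\tau$ function $T$ is the pointwise limit of a sequence of functions of the form
\[
\text{affine function}\ +\ \text{planar $N$-soliton}.
\]
On any finite subset of $C(K)$, it coincides with a function of this form. If $\dom\xi$ is finite, the same holds on any bounded subset.
\end{Thm}

The proof uses the network description of the nonnegative tropical Grassmannian, in the following form. Let $\pi$ be a function with values in $\R\cup\{-\infty\}$ on the subsets of $\{1,\dots,n\}$ of a fixed size. Suppose that its domain is the set of bases of a matroid, and that
\begin{equation}\label{plucker}
\pi(Sik)+\pi(Sjl)=\max\big(\pi(Sij)+\pi(Skl),\ \pi(Sil)+\pi(Sjk)\big)
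\end{equation}
for $i<j<k<l$ outside $S$. Then there are a basis $S_0$ and a weighted directed graph, drawn without crossings in a disc with boundary vertices $1,\dots,n$ in this order, with the following property. Every $\{0,1\}$-valued flow conserved at the interior vertices has boundary values $1_S-1_{S_0}$ for some $S$, and $\pi(S)$ is, up to an additive constant, the largest weight of a flow with these boundary values. Indeed, the domain is a positroid by \cite{ARW}. By \cite[Theorems 1.3 and 9.3]{ALS}, $\pi$ is then given by the tropicalization of a planar network parametrization \cite{Postnikov} of the positroid cell. For full support see also \cite{SW}.

\begin{proof}[Proof of Theorem \ref{generate}]
By Theorem \ref{main} we may assume that $T=T_\xi$. Suppose first that $\dom\xi\subset\Lambda_{G,r}$. Replace each $p\in G$ by a block of $2r$ consecutive labels. For a set $S$ of $r|G|$ labels, let $h^S\in\Lambda_{G,r}$ be the function whose divisor at $p$ is the number of elements of $S$ in that block, minus $r$. Put $\pi(S)=\xi(h^S)$.

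This is a valuated matroid. Indeed, let $i\in S\setminus S'$ lie in the block of $p$. If that block contains some $j\in S'\setminus S$, exchanging $i$ and $j$ changes neither value of $\pi$. Otherwise $D_{h^S}(p)>D_{h^{S'}}(p)$, and (G1) provides a point $q$ whose block contains a suitable $j$. In particular, the largest of the three sums in (\ref{plucker}) occurs twice. By (G2), the left hand side is at least the last sum. So (\ref{plucker}) holds.

Place the resulting network in the upper half-plane, merge the boundary vertices of each block into the point $p$, and discard the components that do not meet $K$. Let $F_e(0)=0$, let $F_e(1)=w_e$ be the weight of $e$, and let $F_e=-\infty$ otherwise. After reversing all edges if necessary, we obtain
\[
T_\xi(\theta)=\text{const}+\ip{h^{S_0}}{\theta}+T_\Gamma(\theta-[h^{S_0}]).
\]

Extend $K$ to a spanning tree $\widetilde K$ of $\Gamma\cup K$. Give each added edge the length $L$, and on these edges replace $F_e$ by
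\[
F_e^L(x)=w_ex-Lx(x-1)/2 .
\]
The contributing circulations now correspond to arbitrary subsets of the remaining edges. As in Corollary \ref{solitons}, the new function (\ref{flow}) is a planar $N$-soliton with these edges as arcs. The terms linear in $x$ and the shift by $[h^{S_0}]$ only change the constants $C_i$.

The function $F_e^L$ agrees with $F_e$ on $\{0,1\}$, and elsewhere it tends to $-\infty$ as $L\to\infty$. Only finitely many circulations contribute. So on a given bounded set of $\theta$, the replacement does not change $T_\Gamma$ once $L$ is large.

For general $\xi$ and finitely many given $\theta$, restrict $\xi$ to a set $\Lambda_{G,r}$ which contains a maximizer for each of them, and apply the case just treated. Finally, do this for the first $n$ points of a dense sequence, with increasing sets $\Lambda_{G,r}$. The restricted functions $T_n\le T$ increase to a convex function. It is bounded above by $T$, hence continuous, and it equals $T$ on a dense set, hence everywhere. It remains to represent $T_n$ in the required form on the ball $\|\theta\|\le n$.
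\end{proof}

\section{Reductions to $1+1$ dimensions}

A reduction is a condition $T(\theta+[u])=T(\theta)$ for all $\theta$, with $u$ fixed. In Theorem \ref{main}, choose $g$ so that $0\in\dom\xi$. By (\ref{Txi}) and (\ref{inverse}), the condition holds if and only if
\begin{equation}\label{red}
\int gu=0,\qquad\int hu=0\quad\text{for all }h\in\dom\xi .
\end{equation}
Every exchange in (G1) must then satisfy $[u](p)=[u](q)$.

\subsection{Box and ball systems}

Let $\alpha<0<\beta$. The reduction $T_{l+M,m+1,n}=T_{l,m,n}$ gives the ultradiscrete hungry KdV equation, which governs the Box and Ball System with $M$ kinds of balls \cite{TTM,N10}. In (\ref{restrict}) it corresponds to $u=MI_{\alpha0}-I_{0\beta}$.

\begin{Cor}
Up to an invariant affine term, the $\tau$ functions invariant under this shift are exactly the everywhere finite functions
\begin{multline}\label{hungry}
\sup_\nu\Big(\sum_P\big(F_P(\nu_P)+\nu_P(\theta(MP)-\theta(-P))\big)\\
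-\frac{M+1}2\sum_{P,P'}\min(P,P')\,\nu_P\nu_{P'}\Big).
\end{multline}
Here $P$ runs over the positive numbers with $-P,MP\in K$, the integers $\nu_P$ vanish for all but finitely many $P$, and each $F_P:\Z\to\R\cup\{-\infty\}$ is concave with $F_P(0)=0$.
\end{Cor}

\begin{proof}
The only possible exchanges have $\{p,q\}=\{-P,MP\}$. Applying (G1) repeatedly with $h'=0$, we see that every $h\in\dom\xi$ has the form $\sum_P\nu_PI_{-P,MP}$. In these coordinates, with unit vectors $e_P$, (G1) says that
\[
\xi(\nu)+\xi(\nu')\le\xi(\nu-e_P)+\xi(\nu'+e_P)\qquad\text{if }\nu_P>\nu'_P .
\]
Hence $\dom\xi$ consists of the finitely supported elements of a product of integer intervals. When $\nu_P=\nu'_P+1$, applying the inequality twice shows that it is an equality. The increment of $\xi$ in the direction $e_P$ therefore depends only on $\nu_P$, and it is nonincreasing in $\nu_P$. Thus $\xi(\nu)=\xi(0)+\sum_PF_P(\nu_P)$, which gives (\ref{hungry}).

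Conversely, such a $\xi$ satisfies (\ref{red}). It satisfies (G1) and (G2) by the proof of Proposition \ref{planar}, applied to finitely many nested arcs at a time.
\end{proof}

When $\dom\xi$ is finite and all $\nu_P\ge0$ on it, (\ref{hungry}) is the soliton solution of \cite[section 4.1]{N10}, with one soliton for each finite increment of each $F_P$. For this reduction of the hierarchy, those solitons and their infinite versions are therefore the only $\tau$ functions.

\subsection{The Toda reduction}

For constant $R_n=R$ with $\alpha<0\le R<\beta$, the reduction $T_{l+1,m+1,n-1}=T_{l,m,n}$ gives the ultradiscrete Toda equation. It corresponds to $u=I_{\alpha0}-I_{R\beta}$. An exchange now either joins $-P$ to $R+P$ or stays inside $I_{0R}$. As before, $T$ is invariant exactly when $\int gu=0$ and $\dom\xi$ lies in the group generated by the intervals $I_{-P,R+P}$ and the subintervals of $I_{0R}$. For intervals containing $0$, this is the relation $P=\max(Q-R,0)$ of \cite{N10}.

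\section{Concluding remarks}

We have classified the continuous solutions of the ultradiscrete KP hierarchy, determined when a vertex operator preserves them, and shown that planar solitons approximate all of them up to affine terms. Neither convexity nor piecewise linearity was assumed. Convexity follows from the equations, whereas piecewise linearity can fail. For example, $\max_{t\in K}(f(t)+\theta(t))-\theta(\alpha)$ is a $\tau$ function for every continuous $f$: its $\xi$ is supported on the chain of intervals $I_{\alpha t}$, on which (G1) and (G2) are equalities.

Continuity cannot be dropped. On the dense subgroup of points $\theta=[z]$, $z\in\Lambda$, the function $\kappa\int z^2$ satisfies (\ref{compl}) for every $\kappa\le1/2$, and it is not convex for $\kappa<0$. The use of the whole hierarchy is also essential. The single equation (\ref{ukp}) has further solutions, such as the non-convex backgrounds of \cite{N13}, which by Lemma \ref{convex} cannot come from a $\tau$ function. We have not determined which solutions of one equation extend to the hierarchy.

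\begin{thebibliography}{99}

\bibitem{Sato}
M.~Sato. Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds. {\em RIMS K\^oky\^uroku}, 439:30--46, 1981.

\bibitem{DKJM}
E.~Date, M.~Kashiwara, M.~Jimbo, and T.~Miwa. Transformation groups for soliton equations. In {\em Non-linear Integrable Systems: Classical Theory and Quantum Theory}, pages 39--119. World Scientific, 1983.

\bibitem{Miwa}
T.~Miwa. On Hirota's difference equations. {\em Proc. Japan Acad. Ser. A}, 58:9--12, 1982.

\bibitem{TTMS}
T.~Tokihiro, D.~Takahashi, J.~Matsukidaira, and J.~Satsuma. From soliton equations to integrable cellular automata through a limiting procedure. {\em Phys. Rev. Lett.}, 76:3247--3250, 1996.

\bibitem{TS}
D.~Takahashi and J.~Satsuma. A soliton cellular automaton. {\em J. Phys. Soc. Jpn.}, 59:3514--3519, 1990.

\bibitem{TTM}
T.~Tokihiro, D.~Takahashi, and J.~Matsukidaira. Box and ball system as a realization of ultradiscrete nonautonomous KP equation. {\em J. Phys. A: Math. Gen.}, 33:607--619, 2000.

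\bibitem{N10}
Y.~Nakata. Vertex operator for the non-autonomous ultradiscrete KP equation. {\em J. Phys. A: Math. Theor.}, 43:195201, 2010. arXiv:0912.4302.

\bibitem{N13}
Y.~Nakata. Solutions to the ultradiscrete KP hierarchy and its reductions. arXiv:1306.6053, 2013.

\bibitem{TH}
D.~Takahashi and R.~Hirota. Ultradiscrete soliton solution of permanent type. {\em J. Phys. Soc. Jpn.}, 76:104007, 2007.

\bibitem{NT}
H.~Nagai and D.~Takahashi. Ultradiscrete Pl\"ucker relation specialized for soliton solutions. {\em J. Phys. A: Math. Theor.}, 44:095202, 2011.

\bibitem{Nagai}
H.~Nagai. Ultradiscrete permanent solution to the ultradiscrete KP equation. arXiv:1611.09081, 2016.

\bibitem{IT}
R.~Inoue and T.~Takenawa. A tropical analogue of Fay's trisecant identity and the ultra-discrete periodic Toda lattice. arXiv:0806.3318, 2008.

\bibitem{II}
R.~Inoue and S.~Iwao. Tropical spectral curves, Fay's trisecant identity, and generalized ultradiscrete Toda lattice. arXiv:1003.0057, 2010.

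\bibitem{George}
T.~George. Tropicalization of Fock's inverse spectral transform. arXiv:2609.06241, 2026.

\bibitem{KW}
Y.~Kodama and L.~Williams. The Deodhar decomposition of the Grassmannian and the regularity of KP solitons. {\em Adv. Math.}, 244:979--1032, 2013.

\bibitem{SW}
D.~Speyer and L.~Williams. The positive Dressian equals the positive tropical Grassmannian. {\em Trans. Amer. Math. Soc. Ser. B}, 8:330--353, 2021.

\bibitem{ALS}
N.~Arkani-Hamed, T.~Lam, and M.~Spradlin. Positive configuration space. {\em Commun. Math. Phys.}, 384:909--954, 2021. arXiv:2003.03904.

\bibitem{DW}
A.~Dress and W.~Wenzel. Valuated matroids. {\em Adv. Math.}, 93:214--250, 1992.

\bibitem{Murota}
K.~Murota. {\em Discrete Convex Analysis}. SIAM, 2003.

\bibitem{LP}
T.~Lam and A.~Postnikov. Polypositroids. {\em Forum Math. Sigma}, 12:e42, 2024.

\bibitem{Phelps}
R.~R. Phelps. {\em Convex Functions, Monotone Operators and Differentiability}. Lecture Notes in Mathematics 1364. Springer, second edition, 1993.

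\bibitem{DKK}
V.~Danilov, A.~Karzanov, and G.~Koshevoy. Planar flows and quadratic relations over semirings. {\em J. Algebraic Combin.}, 36:441--474, 2012.

\bibitem{N11}
Y.~Nakata. Solutions to the ultradiscrete Toda molecule equation expressed as minimum weight flows of planar graphs. {\em J. Phys. A: Math. Theor.}, 44:295204, 2011.

\bibitem{ARW}
F.~Ardila, F.~Rinc\'on, and L.~Williams. Positively oriented matroids are realizable. {\em J. Eur. Math. Soc.}, 19:815--833, 2017.

\bibitem{Postnikov}
A.~Postnikov. Total positivity, Grassmannians, and networks. arXiv:math/0609764, 2006.

\end{thebibliography}
\end{document}
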